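\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
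\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\newcommand{\Mustata}{Musta\c{t}\u{a}}

\setlist[enumerate]{itemsep=2pt, topsep=2pt, label=(\roman*)}

\begin{document}
\title{$F$-pure thresholds and log canonical thresholds\\ for almost all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\Mustata, Takagi and Watanabe conjectured that the log canonical threshold of a polynomial equals the $F$-pure threshold of its mod-$p$ reduction for infinitely many $p$. We prove a statistical form of this equality, in any number of variables, in which the polynomials $f_1,\dots,f_r$ are fixed and their exponents vary. Consider a face of the log canonical threshold polytope that satisfies a geometric separation condition. We show that, for every large prime $p$, the pair $(\A^n,f_1^{a_1}\cdots f_r^{a_r})$ is $F$-pure at all but a proportion $O(p^{-\delta})$ of the points $a$ of the face with denominator $p-1$. The condition holds on the facets attached to any hyperplane arrangement, and it holds near the threshold of any polynomial once auxiliary factors are adjoined. No ordinarity hypothesis is used.
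\end{abstract}

\section{Introduction}

Let $f\in\Z[x_1,\dots,x_n]$ be a nonzero polynomial that vanishes at the origin. The largest root of the local Bernstein-Sato polynomial of $f$ is $-\lct(f)$, where $\lct(f)$ is the log canonical threshold. The corresponding invariant of the reduction $f_p$ of $f$ modulo $p$ is the $F$-pure threshold $\fpt(f_p)$. By work of Hara and Yoshida, $\fpt(f_p)\le\lct(f)$ for $p\gg0$ and $\fpt(f_p)$ converges to $\lct(f)$ \cite{HY03}. \Mustata, Takagi and Watanabe conjectured that the two are equal for infinitely many primes \cite[Conj. 3.6]{MTW}.

For monomial ideals the comparison is understood. Their $\nu$-invariants are given by linear formulas whose constant terms are the roots of the Bernstein-Sato polynomial \cite{BMS06}, and Quinlan-Gallego deduced that for $p\gg0$ these roots are exactly the Bernstein-Sato roots of the reduction \cite{QG21}. For a general polynomial, even the largest root is not known to be a Bernstein-Sato root of $f_p$ for infinitely many $p$.

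The difficulty is arithmetic. If $f$ defines the cone over a smooth Calabi-Yau hypersurface then $\fpt(f_p)=\lct(f)$ precisely when a Hasse invariant is nonzero. In general the conjecture follows from the weak ordinarity conjecture \cite{MS11} (see also \cite{Tak13,BST17}), which is still used as a hypothesis in the subject \cite{DW26}. The unconditional results concern special equations such as binomials \cite{ST09}, polynomials with algebraically independent coefficients \cite{Her16}, or low dimensions where ordinary primes are known to exist \cite{FT13}. Recent uniform comparisons such as \cite{TT26} are statements about limits, and do not give equality at a given prime.

In this paper we keep the coefficients fixed and vary the exponents. Given $f_1,\dots,f_r\in\Z[x_1,\dots,x_n]$ vanishing at the origin, the vectors $a\in\R^r_{\ge0}$ for which $(\A^n,f^a)$ is log canonical at the origin form a rational polytope $P$. The conjecture is a statement about the rational points on the boundary of $P$. By Fedder's criterion, if $(p-1)a$ is integral and
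$$f^{(p-1)a}\notin \fm^{[p]}=(x_1^p,\dots,x_n^p)$$
then the reduction of the pair is (sharply) $F$-pure. The set of $F$-pure exponents can have a fractal boundary \cite{Per13}, and we ask how much of the boundary of $P$ it reaches.

We call a face of $P$ \emph{separating} if, roughly, the monomials in the $f_i$ whose exponents are parallel to the face separate the points of a minimal log canonical stratum (Definition \ref{def-sep}). Our theorem is as follows.

\begin{theorem*}[\ref{thm-main}]
Let $\Sigma$ be a separating face of $P$ of dimension $m$. There are constants $C,\delta>0$ such that, for every prime $p$,
$$\#\big\{\nu\in (p-1)\Sigma\cap\Z^r \ : \ f_1^{\nu_1}\cdots f_r^{\nu_r}\in\fm^{[p]}\big\}\le C\,p^{m-\delta}.$$
\end{theorem*}

For $p$ large, $(p-1)\Sigma$ has either no lattice points or on the order of $p^m$ of them, and the latter happens for all $p$ congruent to $1$ modulo a fixed integer. Thus almost all of the polynomials $g=f^\nu$ have $\fpt(g_p)=\lct(g)$, and for these the largest root of the local Bernstein-Sato polynomial of $g$ is a Bernstein-Sato root of $g_p$ (Lemma \ref{lemma-good}). Since the saving is a power of $p$, we can also fix the pair and produce many primes.

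\begin{corollary*}[\ref{cor-primes}]
Let $\Sigma$ be a separating face. There is an $\eta>0$ and a set of integers $N$ of positive lower density for which all but a proportion $O(N^{-\eta})$ of the points $a\in\Sigma\cap\frac1N\Z^r$ give a pair $(\A^n,f^a)$ that is $F$-pure modulo at least $N^{\eta}$ primes $p>N$.
\end{corollary*}

If the $f_i$ are linear forms then every facet of $P$ outside the coordinate hyperplanes is separating (Proposition \ref{prop-arr}), so both results hold for all hyperplane arrangements. An arbitrary $f$ can be completed to a tuple $(f,g_1,\dots,g_s)$ for which the faces through $(\lct(f),0,\dots,0)$ outside the coordinate hyperplanes are separating (Proposition \ref{prop-any}).

Let us be clear about what we do not prove. The conjecture asks for infinitely many primes for one fixed $a$, and we only produce finitely many for each. Moreover, some condition on the face is needed, since the theorem fails if either half of Definition \ref{def-sep} is dropped.

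The proof has two independent parts. The first is Bernstein's argument for the existence of the $b$-function \cite{Ber72}, run in characteristic $p$ in degrees less than $p$. It shows that if $F$-purity fails on a cube of exponents with boundedly many vertices then it fails on a large grid. The second uses the surjectivity of the Cartier operator, in the form proved by Hara \cite{Har98}, to show that there is no such grid. Szemer\'edi's cube lemma \cite{Sze69} connects the two. The idea of bounding the zeros modulo $p$ of a recurrent sequence by examining nearby zeros is familiar in one variable, see for example \cite{GLS06}.

In Section \ref{scn-background} we define separating faces and recall the results we need. We prove the theorem in Section \ref{scn-main}, and Section \ref{scn-examples} contains the two families above together with three examples.

We fix some notation. We write $f^a=f_1^{a_1}\cdots f_r^{a_r}$, $dx=dx_1\wedge\dots\wedge dx_n$ and $k=\overline{\F}_p$, and $\fm$ is the ideal of the origin. A finite amount of data over $\overline{\Q}$ is defined over a localization of a ring of integers, and for $p\gg0$ we reduce it along any homomorphism from that ring to $k$, keeping the same names. Constants, including those implied by $O(\,\cdot\,)$, depend only on data in characteristic zero.

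\section{Background}\label{scn-background}

Throughout, $f_1,\dots,f_r\in\Z[x_1,\dots,x_n]$ are nonzero polynomials that vanish at the origin, and $F:=f_1\cdots f_r$.

\subsection{Separating faces}\label{subsn-sep}

Let $\pi:Y\to\A^n$ be a projective log resolution of $F$ over $\overline\Q$, and let $E_j$ be the components of the union of the exceptional locus and $\pi^{-1}(F=0)$. A \emph{stratum} is an irreducible component of an intersection of some of the $E_j$. We replace $\A^n$ by an affine neighborhood $X$ of the origin, and $Y$ by $\pi^{-1}(X)$, so that the image of every stratum contains the origin. Set
$$N_j(a):=\sum_i a_i\ord_{E_j}(f_i),\qquad \lambda_j:=1+\ord_{E_j}(dx).$$
The log canonical threshold polytope \cite{LM11} is
$$P=\{a\in\R^r_{\geq0}: N_j(a)\le\lambda_j\text{ for all }j\}.$$

By an \emph{outer face} we mean a proper face $\Sigma$ of $P$, of dimension $m\ge1$, that is not contained in a coordinate hyperplane. We say that $E_j$ is \emph{tight} if $N_j=\lambda_j$ on $\Sigma$. For all other $j$ we have $N_j<\lambda_j$ on the relative interior of $\Sigma$. The lattice parallel to $\Sigma$ is
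$$L:=\{h\in\Z^r: N_j(h)=0\text{ for all tight }E_j\}\cong\Z^m,$$
and we let $T:=\Hom(L,\mathbb{G}_m)$ be the torus with character lattice $L$.

Let $S$ be minimal among the strata cut out by tight divisors, so that every tight divisor either contains $S$ or is disjoint from it. Put $Z:=\pi(S)$. For $h\in L$ the function $f^h$ is a unit at the generic point of $S$, and we denote its restriction to $S$ by $u^h$. These functions define a rational map
$$\rho:S\dashrightarrow Z\times T,$$
and we let $V$ be the closure of its image.

\begin{definition}\label{def-sep}
An outer face $\Sigma$ is \emph{separating} if, for some choice of $\pi$ and $S$,
\begin{enumerate}[label=(S\arabic*)]
\item $\rho$ is birational onto $V$, and
\item the identity is the only element of $T(\overline\Q)$ whose translation preserves $V$.
\end{enumerate}
\end{definition}

We fix a basis $b_1,\dots,b_m$ of $L$, and measure the length $|h|$ of vectors parallel to $\Sigma$ with the sup norm in this basis.

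\subsection{Cartier operators}

On a smooth variety over $k$ we write $\cC$ for the Cartier operator on rational forms of top degree. It is additive, it kills exact forms and it satisfies $\cC(g^p\omega)=g\,\cC(\omega)$. It preserves regular forms and forms with logarithmic poles, and it commutes with taking residues. In particular,
\begin{equation}\label{eq-fedder}
f^\nu\in\fm^{[p]}\quad\Longrightarrow\quad \cC(gf^\nu dx)\in\fm\,\cO(X)\,dx\ \text{ for all }g\in\cO(X).
\end{equation}

We will need the following result of Hara. We recall how it follows from his vanishing theorem, since it matters to us that the divisor $G$ may depend on $p$.

\begin{proposition}[{\cite[Prop. 3.6 and Cor. 3.8]{Har98}}]\label{prop-hara}
Let $S'$ be a smooth variety over $k$ of dimension $d<p$, projective over an affine variety, and let $D$ be a simple normal crossing divisor such that $(S',D)$ lifts to $W_2(k)$. Let $G$ be an ample divisor supported on $D$, and suppose that the sheaves $\Omega^b_{S'}(\log D)(G-D)$, $b\ge0$, have no higher cohomology. Then
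$$\cC:H^0(S',\omega_{S'}(G))\to H^0(S',\omega_{S'}(\lceil G/p\rceil))$$
is surjective.
\end{proposition}

\begin{proof}
By the logarithmic Cartier isomorphism, the cohomology sheaves of the de Rham complex $\Omega^\bullet_{S'}(\log D)(G-D)$ are $\mathcal H^b=\Omega^b_{S'}(\log D)(\lceil G/p\rceil-D)$. Since $G/p$ is ample, \cite[Cor. 3.8]{Har98} gives $H^a(\mathcal H^b)=0$ for $a+b>d$. The hypercohomology in degree $d$ therefore surjects onto $H^0(\mathcal H^d)$. As the terms of the complex are acyclic, this hypercohomology is a quotient of $H^0(\omega_{S'}(G))$.
\end{proof}

\subsection{Thresholds and Bernstein-Sato roots}

Given $0\neq g\in\fm\sq\F_p[x_1,\dots,x_n]$ one sets $\nu^\fm_g(p^e):=\max\{i:g^i\notin\fm^{[p^e]}\}$. The ratios $\nu^\fm_g(p^e)/p^e$ increase to $\fpt(g)$ and are strictly smaller than it \cite{MTW}. If the integers $\nu^\fm_g(p^e)$ have a $p$-adic limit then this limit is a Bernstein-Sato root of $g$ in the sense of \cite{Bit18,QG19}, by \cite[Prop. 6.13]{QG19}.

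\begin{definition}
An exponent $\nu\in\N^r$ is \emph{bad} for $p$ if $f^\nu\in\fm^{[p]}$ in $\F_p[x_1,\dots,x_n]$, and \emph{good} otherwise.
\end{definition}

\begin{lemma}\label{lemma-good}
Let $\Sigma$ be an outer face and $p\gg0$. If $\nu\in(p-1)\Sigma\cap\Z^r$ is good and $g=f^\nu$, then $\fpt(g_p)=\lct(g)=1/(p-1)$, and $-\lct(g)$ is a Bernstein-Sato root of $g_p$.
\end{lemma}

\begin{proof}
We have $\lct(g)=1/(p-1)$ because $\nu/(p-1)\in\Sigma$. For $p\gg0$, independently of $\nu$, the map $\pi$ reduces to a log resolution of $g_p$ with the same numerical data. Since $F$-pure pairs are log canonical \cite[Thm. 3.3]{HW02}, we get $\fpt(g_p)\le1/(p-1)$. On the other hand, $g_p\notin\fm^{[p]}$ implies $g_p^{1+p+\dots+p^{e-1}}\notin\fm^{[p^e]}$ by flatness of Frobenius. It follows that $\nu^\fm_{g_p}(p^e)=(p^e-1)/(p-1)$ for all $e$, which gives both claims.
\end{proof}

\section{Main result}\label{scn-main}

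In this section we prove the following.

\begin{theorem}\label{thm-main}
Let $\Sigma$ be a separating face of $P$ of dimension $m$. There are constants $C,\delta>0$ such that, for every prime $p$, at most $Cp^{m-\delta}$ of the points of $(p-1)\Sigma\cap\Z^r$ are bad.
\end{theorem}

We start with Bernstein's inequality. For a field $K$ of characteristic $p$ let $W$ be the Weyl algebra over $K$, with basis $x^\alpha\partial^\beta$, and let $W_j$ be the span of the basis elements with $|\alpha|+|\beta|\le j$. The inequality is false for $W$, but Joseph's proof of it (see \cite[Ch. 9]{Cou95}) still works in degrees less than $p$.

\begin{lemma}\label{lemma-bernstein}
Let $G$ be a $K$-subspace of a $W$-module, let $y$ be an element of the module and let $j<p$. If $y\notin W_{2j}G$ then
$$\dim_K\,(W_{2j}y+G)/G\ \ge\ j^n/\sqrt{(2n)!}.$$
\end{lemma}

\begin{proof}
Let $e$ be the dimension on the left, and suppose that $e^2<\dim W_j$. Choose a complement $G'$ to $W_jy\cap G$ in $W_jy$, so that $\dim G'\le e$. The linear map $W_j\to\Hom_K(G',(W_{2j}y+G)/G)$ has a nonzero element $\xi$ in its kernel, and then $\xi W_jy\sq W_jG$.

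Let $x^\alpha\partial^\beta$ be a term of $\xi$ of maximal total degree. Taking commutators $\alpha_i$ times with $\partial_i$ and $\beta_i$ times with $x_i$ turns $\xi$ into a nonzero multiple of $\alpha!\beta!$, which is nonzero because $j<p$. Thus $1\in W_j\xi W_j$, and so $y\in W_{2j}G$. This is a contradiction, and we conclude that $e^2\ge\dim W_j\ge j^{2n}/(2n)!$.
\end{proof}

We use this to show that bad exponents propagate. Let $D_0:=\deg F+1$, let $M_0$ be an integer larger than $(4D_0)^n\sqrt{(2n)!}$ and put $M:=mM_0$. Extend the basis $b_1,\dots,b_m$ periodically to a sequence $b_1,\dots,b_M$. Given positive integers $\ell_1,\dots,\ell_M$ we set $h_t:=\ell_tb_t$ and consider the cubes
$$Q_t:=\Big\{\sum_{i\le t}c_ih_i : c_i\in\{0,1\}\Big\},\qquad 0\le t\le M.$$
Finally, fix $\nu_0\in\Z^r$ and write $\nu(s):=\nu_0+\sum_{i=1}^ms_ib_i$.

\begin{proposition}\label{prop-propagate}
There is a constant $C_1$ such that the following holds for $p\gg0$. Let $\Lambda$ be an integer with $\ell_1,\dots,\ell_M\le\Lambda<p/C_1$. Then there are an index $t\le M-m$ divisible by $m$ and a nonzero polynomial $\beta\in k[s_1,\dots,s_m]$ of degree at most $C_1\Lambda^{n+1}$ with the following property. Suppose that $s\in\Z^m$ satisfies $\beta(s)\ne0$ and $\nu(s)+Q_{t+m}\sq\N^r$. If all points of $\nu(s)+Q_t$ are bad, then so are all points of $\nu(s)+Q_{t+m}$.
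\end{proposition}

\begin{proof}
Let $K:=k(s_1,\dots,s_m)$ and consider the $W$-module $K[x,1/F]\,\mathbf f$, where the symbol $\mathbf f$ is differentiated as if it were $f^{\nu(s)}$. The subspaces
$$\Gamma_j:=\{gF^{-j}\,\mathbf f: g\in K[x],\ \deg g\le D_0j\}$$
satisfy $W_i\Gamma_j\sq\Gamma_{i+j}$ and $\dim\Gamma_j\le(D_0j+1)^n$. Let $\mathcal V_t$ be the span of the elements $f^h\mathbf f$ with $h\in Q_t$. There is a positive integer $j=O(\Lambda)$ such that $\mathcal V_M\sq\Gamma_j$, and $j<p$ if $C_1$ is large.

The spaces $G_t:=W_{2j}\mathcal V_t$ form an increasing chain in $\Gamma_{3j}$, which has dimension at most $(4D_0j)^n$. By Lemma \ref{lemma-bernstein}, whenever $\mathcal V_{t+1}\not\sq W_{4j}\mathcal V_t$ we have $\dim G_{t+1}-\dim G_t\ge j^n/\sqrt{(2n)!}$. This can happen for fewer than $M_0$ values of $t$. Hence it does not happen in one of the $M_0$ consecutive blocks of length $m$, and if this block starts at $t$ then
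$$\mathcal V_{t+m}\sq W_{4jm}\mathcal V_t.$$

Consider the map $W_{4jm}^{\oplus Q_t}\to\Gamma_{(4m+1)j}$ that sends $(\xi_h)$ to $\sum_h\xi_h\cdot f^h\mathbf f$. In the monomial bases its matrix has entries in $k[s]$ of degree at most $4jm$. Let $\beta$ be a nonzero minor of maximal size, so that $\deg\beta\le4jm\dim\Gamma_{(4m+1)j}=O(\Lambda^{n+1})$. By Cramer's rule, for every $h'\in Q_{t+m}$ there is a functional equation
$$\beta(s)\,f^{h'}\mathbf f=\sum_{h\in Q_t}\xi_{h',h}(s)\cdot f^{h}\mathbf f$$
in which the operators $\xi_{h',h}(s)$ are polynomial in $s$. We may therefore specialize $s$ to a point of $\Z^m$ and $\mathbf f$ to $f^{\nu(s)}$. The result follows because $\fm^{[p]}$ is stable under the $x_i$ and the $\partial_i$.
\end{proof}

Note that $M$ does not depend on $\Lambda$. We next show that the bad exponents cannot fill a large grid. This is the only place where Definition \ref{def-sep} is used.

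\begin{proposition}\label{prop-grid}
Suppose that $\Sigma$ is separating. There is a constant $C_2$ with the following property. Let $L'=\bigoplus_{i=1}^m\Z\,\ell_ib_i$ be a sublattice of index $\ell=\ell_1\cdots\ell_m<p/C_2$, and let $\nu\in(p-1)\Sigma\cap\Z^r$ be at distance at least $C_2\ell$ from the relative boundary of $(p-1)\Sigma$. Then there is some $h\in L'$ with $|h|\le C_2\ell$ such that $\nu+h$ is good. For $\ell=1$ this holds under \emph{(S1)} alone.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{subsn-sep}. Let $A:=\cO(Z)$ and $B:=\cO(V)=A[u^h:h\in L]$. By (S1) the fraction field of $B$ is the function field of $S$. Consider the $A$-submodules
$$B_j:=\sum_{h\in L,\ |h|\le j}Au^h,\qquad B'_j:=\sum_{h\in L',\ |h|\le j}Au^h.$$

\emph{Step 1: choices in characteristic zero.} Let $\overline\Q[z_1,\dots,z_d]\sq B$ be a Noether normalization, where $d=\dim S$, and lift the $z_i$ to the local ring $\cO_{Y,S}$. Let $E_1,\dots,E_c$ be the divisors that contain $S$, with local equations $y_1,\dots,y_c$, and put
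$$\Omega:=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_c}{y_c}\wedge dz,\qquad dz:=dz_1\wedge\dots\wedge dz_d.$$
There are units $\eps_0,\dots,\eps_r$ of $\cO_{Y,S}$ such that
$$dx=\eps_0\,y_1^{\lambda_1}\cdots y_c^{\lambda_c}\,\Omega,\qquad f_i=\eps_i\prod_{j=1}^cy_j^{\ord_{E_j}(f_i)}.$$
We also write $\eps_i$ for their restrictions to $S$. Choose $0\ne\Delta\in\overline\Q[z]$ so that $U:=\Spec B[1/\Delta]$ is an open subset of $S$, \'etale over $\A^d$, on which all the $\eps_i$ are units. By resolving a projective closure of $U$ over $Z$ we obtain a smooth variety $S'\supseteq U$, projective over $Z$, such that $D:=S'\setminus U$ is a simple normal crossing divisor that supports an ample divisor $H$. After replacing $H$ by a multiple, $H-K_{S'}$ is ample and the sheaves $\Omega^b_{S'}(\log D)(H-K_{S'}-D)$ have no higher cohomology. Since $H^0(S',H)$ is a finitely generated $A$-submodule of $B[1/\Delta]$, there are constants $e_0,j_0$ with
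\begin{equation}\label{eq-H}
\Delta^{e_0}H^0(S',H)\sq B_{j_0}.
\end{equation}

For $a\in\Sigma$, and on any smooth model of $S$, consider the divisor
$$\Theta(a):=\sum_{i=1}^r a_i\Div(\eps_i)-\Div(\eps_0\,dz).$$
On $S$ itself, adjunction shows that $\Theta(a)=\sum_j(N_j(a)-\lambda_j+1)E_j|_S$, where the sum runs over the divisors that are not tight. If $a$ is in the relative interior of $\Sigma$ then this divisor has simple normal crossing support and coefficients less than $1$. As $S$ and $S'$ are both proper over $Z$, the coefficients $\theta(a)$ of $\Theta(a)$ on $S'$ are also less than $1$. They are affine functions of $a$, so there is a constant $\gamma>0$ with
\begin{equation}\label{eq-slack}
1-\theta(a)\ge\gamma\cdot\operatorname{dist}(a,\partial\Sigma)
\end{equation}
for each of them.

We now reduce all of this modulo $p\gg0$, which we may assume by enlarging $C_2$. The varieties stay integral, and the properties above and the orders of vanishing are preserved. So is (S2), which is a constructible condition. The pair $(S',D)$ lifts to $W_2(k)$.

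\emph{Step 2: restriction to $S$.} Let $\phi(g):=\cC(gf^\nu dx)/dx$ and $w:=\eps_0^{1-p}\eps_1^{\nu_1}\cdots\eps_r^{\nu_r}$. Since $N_j(\nu)=(p-1)\lambda_j$ for $j\le c$, we have $f^\nu dx=(\eps_0y^\lambda)^p\,w\,\Omega$ and hence $\phi(g)=\cC(gw\Omega)/\Omega$. Therefore $\phi$ preserves $\cO_{Y,S}$ and, by taking residues, it induces on $k(S)$ the map
$$\bar\phi(g)=\cC(gw\,dz)/dz.$$
If $h\in L$ and $\nu+h$ is bad, then \eqref{eq-fedder} gives $\bar\phi(Au^h)\sq\fm A$. The ideal $\fm A$ is proper because $Z$ contains the origin. It thus suffices to prove that
\begin{equation}\label{eq-goal}
1\in\bar\phi(B'_j)\quad\text{for some }j=O(\ell).
\end{equation}

\emph{Step 3: a conductor.} We claim that there is a nonzero polynomial $\chi\in k[z]$ of degree $O(\ell)$ such that
\begin{equation}\label{eq-conductor}
\chi B_j\sq B'_{j+O(\ell)}\quad\text{for all }j.
\end{equation}
For $\ell=1$ we take $\chi=1$. In general let $\psi_1,\psi_2,\dots\in A[L]$ be a fixed finite set of generators for the ideal of $V$ in $Z\times T$, and let $\mu\sq T(k)$ be the group of order $\ell$ dual to $L/L'$. By (S2), for each $1\ne\zeta\in\mu$ there is an index $i(\zeta)$ such that $\psi_\zeta(u):=\psi_{i(\zeta)}(\zeta^{-1}u)$ does not vanish on $V$. Let $\psi:=\prod_{\zeta\ne1}\psi_\zeta$. For $\zeta\ne1$ the translate $\psi(\zeta u)$ is divisible by $\psi_{i(\zeta)}(u)$, so it vanishes on $V$. For any $g\in A[L]$ we then have
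$$\psi g=\sum_{\zeta\in\mu}(\psi g)(\zeta u)\quad\text{on }V,$$
and the right hand side only involves those exponents of $\psi g$ that lie in $L'$. Hence $\psi B_j\sq B'_{j+O(\ell)}$.

The functions $\psi_\zeta|_V$ lie in a fixed finite-dimensional subspace of $B$, namely the span of the terms of the $\psi_i$. Applying the Cayley-Hamilton theorem to the generic element of this subspace, we see that the norm of $\psi_\zeta|_V$ to $k[z]$ has degree $O(1)$ and lies in $\psi_\zeta B_{O(1)}$. This norm is nonzero since $B$ is a domain. We let $\chi$ be the product of the norms.

\emph{Step 4: integration by parts.} Let $\partial_i$ denote the derivation $\partial/\partial z_i$ of $\cO(U)$ and put $\nabla_i:=\partial_i+\partial_i(w)/w$. The form $\nabla_i(g)\,w\,dz$ is exact for every $g$, and so
$$\bar\phi(\partial_i(g')\,g)=-\bar\phi(g'\,\nabla_i(g))$$
for all $g,g'\in k(S)$. The function $\partial_i(w)/w$ is a $k$-linear combination of the fixed functions $\partial_i(\eps_l)/\eps_l$. Similarly, $\partial_i$ is determined by its values on finitely many generators of $A$ and on the $u^{b_l}$. It follows that there are constants $\kappa,\kappa'$ such that
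$$\nabla_i(\Delta^eB_j)\sq\Delta^{e-\kappa}B_{j+\kappa'}\quad\text{for all }e\text{ and }j.$$
If $C_2$ is large then $\deg\chi<p$, so there is a multi-index $\alpha$ with $|\alpha|=\deg\chi$ for which $\partial^\alpha\chi$ is a nonzero constant. Integrating by parts $|\alpha|$ times and using \eqref{eq-H} and \eqref{eq-conductor}, we find that for $e:=e_0+\kappa|\alpha|=O(\ell)$
\begin{equation}\label{eq-parts}
\bar\phi\big(\Delta^eH^0(S',H)\big)\sq\bar\phi\big(\Delta^{\kappa|\alpha|}B_{j_0}\big)\sq\bar\phi\big(\chi B_{j_0+\kappa'|\alpha|}\big)\sq\bar\phi\big(B'_{O(\ell)}\big).
\end{equation}

\emph{Step 5: surjectivity.} Consider the divisor $G:=H-\Div(w\Delta^edz)$ on $S'$. It is supported on $D$ and linearly equivalent to $H-K_{S'}$, so Proposition \ref{prop-hara} applies to it. We have
$$H^0(\omega_{S'}(G))=H^0(S',H)\cdot w\Delta^edz.$$
With $a=\nu/(p-1)$ we have $\Div(w\,dz)=(p-1)\Theta(a)+p\Div(dz)$, and therefore
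$$\Div(dz)+\frac Gp=\frac{H-e\Div(\Delta)-(p-1)\Theta(a)}{p}.$$
The coefficients of $H-e\Div(\Delta)$ are $O(\ell)$, whereas \eqref{eq-slack} gives $(p-1)(1-\theta(a))\ge\gamma C_2\ell$. If $C_2$ is large, all coefficients of the displayed divisor are then greater than $-1$. This means that $dz\in H^0(\omega_{S'}(\lceil G/p\rceil))$, and Proposition \ref{prop-hara} shows that $1\in\bar\phi(\Delta^eH^0(S',H))$. Together with \eqref{eq-parts} this proves \eqref{eq-goal}. None of the implied constants depends on $C_2$, and (S2) was only used in Step 3 for $\ell>1$.
\end{proof}

The last ingredient is the inductive step of the cube lemma.

\begin{lemma}\label{lemma-cube}
Let $\cB\sq\{1,\dots,J\}^m$ have at least $\epsilon J^m$ elements, where $\epsilon J\ge4$, and let $b$ be a standard basis vector. There is an integer $1\le\ell\le4/\epsilon$ such that $\cB\cap(\cB-\ell b)$ has at least $\epsilon^2J^m/8$ elements.
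\end{lemma}

\begin{proof}
Consider the gaps between consecutive elements of $\cB$ on the $J^{m-1}$ lines parallel to $b$. There are at least $\epsilon J^m-J^{m-1}\ge\frac34\epsilon J^m$ gaps. Their lengths add up to at most $J^m$, so at most $\frac14\epsilon J^m$ of them are longer than $4/\epsilon$. Some length occurs at least $\epsilon^2J^m/8$ times among the others.
\end{proof}

We are now ready to prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $p$ is large and that $(p-1)\Sigma$ contains a lattice point $\nu_0$. Through $s\mapsto\nu(s)$ we identify its lattice points with a subset of a box in $\Z^m$ of side $J$, where $p\le J=O(p)$. Let $\cB$ be the set of bad ones. We will show that if $\delta$ is small then, for large $p$, the inequality $\#\cB\ge p^{-\delta}J^m$ leads to a contradiction.

Put $\Lambda:=\lceil(8p^\delta)^{2^M}\rceil$. Every quantity of the form $O(\Lambda^{O(1)})$ that appears below is $o(p)$ once $\delta$ is small enough. We apply Lemma \ref{lemma-cube} successively in the directions $b_1,\dots,b_M$. This produces integers $\ell_1,\dots,\ell_M\le\Lambda$ for which the set
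$$\cB':=\{\nu:\nu+Q_M\sq\cB\}$$
has at least $J^m/\Lambda$ elements.

Let $t$ and $\beta$ be given by Proposition \ref{prop-propagate}. The vectors $h_{t+1},\dots,h_{t+m}$ span a sublattice $L'$ as in Proposition \ref{prop-grid}, of index $\ell\le\Lambda^m$. Let $R:=\lceil C_2\ell\rceil$ and consider the grid
$$\mathcal G:=\Big\{\sum_{i=1}^mc_ih_{t+i}: c_i\in\{0,1,\dots,2R\}\Big\}.$$
The polynomial $\beta$ has at most $p^{m-1}\deg\beta$ zeros in $\F_p^m$. Hence the number of points $\nu$ of the box such that $\beta$ vanishes somewhere on $\nu+\mathcal G$ is $O(\Lambda^{O(1)}p^{m-1})$. The same bound holds for the number of lattice points within distance $(M+3R)\Lambda$ of the boundary of $(p-1)\Sigma$. Both numbers are $o(J^m/\Lambda)$, so we can pick $\nu\in\cB'$ of neither kind.

If $\nu'\in\nu+\mathcal G$ and $\nu'+Q_t$ is bad then, by Proposition \ref{prop-propagate}, $\nu'+h_{t+i}+Q_t$ is bad for $i=1,\dots,m$. Starting from $\nu'=\nu$, we conclude by induction that every point of $\nu+\mathcal G$ is bad. But the center $\nu''=\nu+R\sum_ih_{t+i}$ of this grid is at distance at least $C_2\ell$ from the boundary, and the grid contains $\nu''+h$ for all $h\in L'$ with $|h|\le C_2\ell$. This contradicts Proposition \ref{prop-grid}.
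\end{proof}

\begin{corollary}\label{cor-primes}
Let $\Sigma$ be a separating face of dimension $m$. There is an $\eta>0$ such that the following hold.
\begin{enumerate}
\item For every $N$, all but $O(N^{m-\eta})$ of the points $a\in\Sigma\cap\frac1N\Z^r$ give a pair $(\A^n,f^a)$ that is $F$-pure at the origin modulo every prime of the form $p=cN+1$ with $c\le N^{2\eta}$.
\item The set of integers $N$ for which $\#(\Sigma\cap\frac1N\Z^r)\gg N^m$ and there are at least $N^\eta$ such primes has positive lower density.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $\delta\le1$, and we take $\eta:=\delta/(2m+3)$. If the pair is not $F$-pure modulo $p=cN+1$ then $(p-1)a$ is bad. Summing the bound of Theorem \ref{thm-main} over $c$, the number of points excluded is $O(N^{2\eta}N^{(1+2\eta)(m-\delta)})=O(N^{m-\eta})$. This proves (i).

For (ii) let $N_0$ be a common denominator for the vertices of $\Sigma$, so that the first condition holds for all multiples $N$ of $N_0$. Let $N$ range over such multiples in an interval $(y,2y]$, and let $\varrho(N)$ be the number of $c\le y^{2\eta}$ with $cN+1$ prime. We use two standard results on primes \cite[Thms. 6.6 and 17.1]{IK04}. The Bombieri-Vinogradov theorem, applied to the moduli $cN_0$, gives
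$$\sum_N\varrho(N)\gg y^{1+2\eta}/\log y.$$
The Brun-Titchmarsh inequality gives $\varrho(N)\ll (N/\varphi(N))\,y^{2\eta}/\log y$. Since $(N/\varphi(N))^2$ has bounded mean, it follows that $\sum_N\varrho(N)^2\ll y^{1+4\eta}/\log^2y$. The integers with $\varrho(N)<N^\eta$ contribute $O(y^{1+\eta})$ to the first sum. By the Cauchy-Schwarz inequality, the number of the remaining ones is $\gg y$.
\end{proof}

\section{Examples}\label{scn-examples}

We finish by verifying Definition \ref{def-sep} in two situations, and by showing that neither of its conditions can be removed. We begin with an observation. If (S1) holds, an element $\zeta\in T$ that preserves $V$ induces an automorphism $\sigma$ of $\overline\Q(S)$ over $\overline\Q(Z)$ that multiplies each $u^h$ by the constant $\zeta^h$. To check (S2) it is enough to show that any such $\sigma$ is the identity.

\begin{proposition}\label{prop-arr}
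If $f_1,\dots,f_r$ are pairwise non-proportional linear forms then every outer facet of $P$ is separating.
\end{proposition}

\begin{proof}
Let $\pi$ be the blow-up of all flats of the arrangement in order of increasing dimension \cite{DCP95}. If $Z$ is a flat and $I$ is the set of forms vanishing on it, the corresponding divisor gives the inequality $\sum_{i\in I}a_i\le\operatorname{codim}Z$. Different flats give different hyperplanes, so on a facet exactly one divisor $S$ is tight. The set $I$ for this divisor cannot be split into two nonempty parts whose spans are linearly independent, since the two parts would then define two more tight divisors.

The lattice $L$ contains $e_i-e_j$ for all $i,j\in I$, where the $e_i$ are the standard basis vectors, and $\overline\Q(S)$ is generated over $\overline\Q(Z)$ by the ratios $f_i/f_j$. This gives (S1). Now fix $j\in I$. The functions $f_i/f_j$, $i\in I$, are eigenvectors of $\sigma$, and they satisfy the same linear relations as the $f_i$. As $I$ does not split they all have the same eigenvalue, which is $1$ for $i=j$. Thus $\sigma$ is the identity.
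\end{proof}

\begin{proposition}\label{prop-any}
Let $f\in\Z[x_1,\dots,x_n]$ be any nonzero polynomial that vanishes at the origin. There are $g_1,\dots,g_s\in\Z[x_1,\dots,x_n]$ such that every outer face of the polytope of $(f,g_1,\dots,g_s)$ that contains $(\lct(f),0,\dots,0)$ is separating.
\end{proposition}

\begin{proof}
Choose an ideal $\fb\sq\fm$ defined over $\Q$ whose blow-up $\pi:Y\to\A^n$ is a log resolution of $f\fb$. Suppose that $\fb$ has $s-1$ generators, and let $g_1,\dots,g_s$ be general integral linear combinations of them. By Bertini's theorem, $\pi$ is a log resolution of $fg_1\cdots g_s$.

The inequalities given by the moving parts of the divisors of the $g_i$ are strict at $(\lct(f),0,\dots,0)$. Hence, for a face through this point, all the $g_i$ have the same order along each tight divisor, and the ratios $g_i/g_1$ are among the functions $u^h$. These ratios embed $Y$ in $\A^n\times\PP^{s-1}$, which gives (S1). Their span over $\overline\Q(Z)$ has some dimension $e<s$, and since the $g_i$ are general any $e$ of them form a basis. A linear map with more than $e$ eigenvectors in such a position is a scalar. As $\sigma$ fixes $g_1/g_1$, it fixes all the ratios and is the identity.
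\end{proof}

\paragraph{Example 1:} Let $(f_1,\dots,f_4)=(x,y,x+y,x-y)$ and let $\Sigma$ be the facet $a_1+\dots+a_4=2$, which is separating by Proposition \ref{prop-arr}. A lattice point $\nu\in(p-1)\Sigma$ is good exactly when the coefficient of $(xy)^{p-1}$ in $f^\nu$ is nonzero. For $\nu=\frac{p-1}2(1,1,1,1)$ this coefficient is the Hasse invariant of an elliptic curve, and it vanishes when $p\equiv3\bmod4$. More generally, for $p$ odd, every point with $\nu_3=\nu_4$ and $\nu_1$ odd is bad, because only odd powers of $x$ occur in $f^\nu$. There are on the order of $p^2$ such points, so one cannot take $\delta>1$ in Theorem \ref{thm-main}. The value of $\delta$ that our proof gives is much smaller, and we do not know the best one.

\paragraph{Example 2:} Let $(f_1,f_2,f_3)=(x,y,x^2+y^2)$ and let $\Sigma$ be the facet $a_1+a_2+2a_3=2$. Here $S$ is the exceptional curve over the origin. Condition (S1) holds because $x/y$ is one of the $u^h$, but the involution $x\mapsto-x$ violates (S2). For $p$ odd the coefficient of $(xy)^{p-1}$ in $f^\nu$ is zero if $\nu_1$ is odd, and it is
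$$\binom{\nu_3}{(p-1-\nu_1)/2}\not\equiv0\mod p$$
if $\nu_1$ is even. Thus half of the points are bad, although there is a good point close to each of them, as Proposition \ref{prop-grid} predicts for $\ell=1$.

\paragraph{Example 3:} Let $(f_1,f_2)=(x^3+y^3+z^3,\,w)$ and $\Sigma=\{1\}\times[0,1]$. Then $S$ is the product of an elliptic curve with the $w$-axis and $\rho$ contracts the elliptic curve, so (S2) holds while (S1) fails. All points of $(p-1)\Sigma$ are good if $p\equiv1\bmod3$, and all of them are bad if $p\equiv2\bmod3$.

\end{document}
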